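\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\hh}{\hat h}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ld}{\operatorname{ldim}}
\newcommand{\dlog}{\partial\!\log}
\newcommand{\ytup}{\overline{y}}
\newcommand{\ztup}{\overline{z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A Schanuel property for well approximable powers]{A Schanuel property for well approximable powers on semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
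Bays, Kirby and Wilkie proved a Schanuel property for exponentially transcendental powers. We show that it also holds for every irrational real power with sufficiently good rational approximations, a condition which is easily checked for explicit series. The result extends to all semiabelian varieties over the algebraic numbers, and so to elliptic and abelian functions.
\end{abstract}

\maketitle

\section{Introduction}

For an irrational real number $\lambda$, let $\omega(\lambda)\in[0,\infty]$ be the supremum of those $\theta\ge 0$ for which $|\lambda-p/q|<\exp(-q^\theta)$ for infinitely many reduced fractions $p/q$. This exponent controls the Schanuel property for raising to the power $\lambda$:

\begin{thm}\label{real}
Let $\ytup\in(\R_{>0})^n$ be multiplicatively independent. If $\omega(\lambda)>n$ then
\[\td(\ytup,\ytup^\lambda/\lambda)\ge n.\]
\end{thm}

We write $\td(X/Y)$ for the transcendence degree of $\Q(X,Y)$ over $\Q(Y)$, with a point of a variety standing for its affine coordinates. Some condition on $\lambda$ is needed, as $\lambda=\log3/\log2$ and $y=2$ show. Bays, Kirby and Wilkie \cite[theorem~1.1]{BKW} obtained the same inequality for exponentially transcendental $\lambda$. That leaves out only countably many numbers, but they pointed out that it yields no explicit example. Jones and Servi \cite{JS} later constructed a computable one. The hypothesis of theorem~\ref{real}, on the other hand, can be seen at a glance. For instance $\omega(\lambda)=\infty$ for
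\begin{equation}\label{example}
\lambda=\sum_{j\ge1}\frac1{a_j},\qquad a_1=2,\quad a_{j+1}=2^{2^{a_j}},
\end{equation}
so for this $\lambda$ the theorem holds for every $n$. The $y_i$ need not be algebraic, and may depend on $\lambda$ in any way.

The method is not confined to the multiplicative group. Let $G$ be a semiabelian variety, with Lie algebra $LG$ and exponential map $\exp:LG(\C)\to G(\C)$. Call $x\in LG(\C)$ \emph{non-degenerate} if it does not lie in the Lie algebra of a proper algebraic subgroup of $G$.

\begin{thm}\label{main}
Let $G$ be a semiabelian variety of dimension $g$ over a countable algebraically closed field $k\subseteq\C$. The statement
\begin{equation}\label{SP}
\td(\exp(x),\exp(\lambda x)/k,\lambda)\ge g\quad\text{for all non-degenerate }x\in LG(\C)
\end{equation}
is true
\begin{enumerate}
\item[(i)] for all but countably many $\lambda\in\C$;
\item[(ii)] when $k=\Qbar$, for every irrational real $\lambda$ with $\omega(\lambda)>2g$, and for every one with $\omega(\lambda)>g$ if $G$ is a torus.
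\end{enumerate}
\end{thm}

Theorem~\ref{real} is the case $G=\Gm^n$, $x=\log\ytup$ of part (ii). For another example, let $\wp$ be the Weierstrass function of an elliptic curve $E$ with algebraic invariants, and let $u\ne0$ be a period or a point where $\wp$ is algebraic. With $\lambda$ as in (\ref{example}), the numbers
\[\lambda,\ \lambda^{\lambda},\ \lambda^{\lambda^2},\ \ldots,\qquad \wp(\lambda u),\ \wp(\lambda^2u),\ \ldots\]
are algebraically independent. To see this take $G=\Gm^n\times E^n$, and let $x$ have coordinates $\lambda^j\log\lambda$ and $\lambda^ju$ for $0\le j<n$.

We also get the counterpart of \cite[theorem~1.3]{BKW} for the field of powers $\Q(\lambda)$. Below, $\ld_K(\ztup/2\pi i)$ is the dimension of the $K$-span of $\ztup$ in $\C/2\pi iK$.

\begin{thm}\label{field}
If $\omega(\lambda)=\infty$ then every finite tuple $\ztup$ of complex numbers satisfies
\[\td(\exp(\ztup)/\lambda)+\ld_{\Q(\lambda)}(\ztup/2\pi i)-\ld_\Q(\ztup/2\pi i)\ge0.\]
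\end{thm}

This is the transcendence input which Gallinaro and Kirby \cite{GK} need in order to determine the complex field with the power $\lambda$ up to isomorphism.

A proof of Schanuel's conjecture has very recently been announced by OpenAI \cite{OAIS}. We do not use it. The conjecture gives $\td(\ytup,\ytup^\lambda/\lambda)\ge n-1$ for all transcendental $\lambda$, and the bound $n$ for particular numbers such as $e$. But it contains no measure of approximation, so we see no way to deduce theorem~\ref{real} from it, and it does not concern abelian functions. For powers of a simple abelian variety, an analogue of the theorem of \cite{BKW} with a generic multiplier was proved by Smith \cite{Smith}. Part (i) of theorem~\ref{main} is close in spirit to that work and to \cite{BKW}. The main contribution here is part (ii). One would like to have it for all Liouville numbers. We have not been able to prove this, and we do not expect the thresholds $g$ and $2g$, which come from Liouville's inequality, to be optimal.

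As in \cite{BKW}, the starting point is Ax's theorem. In section~\ref{s:min} it shows that a minimal counterexample is non-singular. In section~\ref{s:rat} we deform such a counterexample into a sequence of unlikely intersections with rational exponents. The link between powers and unlikely intersections is due to Zilber \cite{Zil}. We rule out the sequence by playing an upper bound for heights against lower bounds, following Bombieri, Masser and Zannier \cite{BMZ}. The upper bound, in section~\ref{s:height}, adapts the method of Habegger \cite{Hab} and K\"uhne \cite{Kuh}. The degrees are controlled in section~\ref{s:gal} by point counting, in the manner of Pila and Zannier \cite{PZ}. The recently announced proof of the Zilber--Pink conjecture \cite{OAIZ} is not used either. Only section~\ref{s:min} is needed for part (i).

\section{Minimal counterexamples}\label{s:min}

Recall that a semiabelian variety over $k$ acquires no new algebraic subgroups over extension fields. Let $\lambda\in\C\smallsetminus k$, and suppose that (\ref{SP}) fails at some non-degenerate $x_0$. The image of $x_0$ in any quotient is again non-degenerate, and the hypotheses of theorem~\ref{main}(ii) pass to quotients. So we replace $G$ by a quotient of least dimension in which the image of $x_0$ is a counterexample. Then $g\ge1$ and $x_0\ne0$. We call this a \emph{minimal counterexample}, and fix it until section~\ref{s:proofs}.

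Put $P_0=(\exp x_0,\exp\lambda x_0)\in G^2(\C)$, and let $V\subseteq\Aone\times G^2$ be the locus of $(\lambda,P_0)$ over $k$. Write $t$ for the coordinate on $\Aone$ and $V_\tau\subseteq G^2$ for the fibre over $t=\tau$. We have $\dim V=d+1$ with $d\le g-1$. By minimality, if $(t,P)$ is any generic point of $V$ over $k$ and $G_1\ne0$ is a connected algebraic subgroup of $G$, then
\begin{equation}\label{min}
\td(P/k,t,P\bmod G_1^2)\le d-(g-\dim G_1)\le\dim G_1-1.
\end{equation}

Let $S$ be the identity component of the stabiliser of $V$ in $G^2$. Let $\alpha,\beta:G^2\to G$ be the first and second projections, and use the same letters on Lie algebras. For coprime integers $p,q$ put $H_{p,q}=\ker(q\beta-p\alpha)$. Each $P\in H_{p,q}$ has the form $(qu,pu)$, where $u=b\,\alpha P+a\,\beta P$ and $ap+bq=1$.

We borrow the Wong sequence from the theory of matrix pencils. Given an algebraic subgroup $B$ of $G^2$, set $B_0=B$ and $B_{j+1}=B\cap\beta^{-1}(\alpha B_j)$. The sequence decreases, so is eventually constant. Let $B^*$ be the identity component of its final value. Then $\beta B^*\subseteq\alpha B^*$, so $B^*\subseteq(\alpha B^*)^2$. The Lie algebras $LB_j$ obey the same recursion. Hence, for a linear subspace $W$ over any extension of $k$,
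\begin{equation}\label{wong}
W\subseteq LB\ \text{ and }\ \beta W\subseteq\alpha W\quad\Longrightarrow\quad W\subseteq LB^*.
\end{equation}

\begin{lemma}\label{stab}\mbox{}
\begin{enumerate}
\item[(i)] The maps $\alpha$ and $\beta-\tau\alpha$, for $\tau\in\C$, are injective on $LS(\C)$.
\item[(ii)] If $B$ is an algebraic subgroup of $G^2$ with identity component $S$, then there is an integer $m\ge1$ which kills $B\cap H_{p,q}$ for all coprime $p,q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be as in (ii) and put $G_1=\alpha B^*$. As $B^*\subseteq S\cap G_1^2$, the fibres of $V\to\Aone\times(G/G_1)^2$ are unions of cosets of $B^*$. Since $\dim B^*\ge\dim G_1$, (\ref{min}) forces $G_1=0$, and so $B^*=0$. The same is true with $\alpha$ and $\beta$ exchanged. Now (i) follows by applying (\ref{wong}) to lines.

For (ii), let $P\in B\cap H_{p,q}$. From $\beta(q^{j+1}P)=\alpha(pq^jP)$ we get $q^jP\in B_j$ by induction, and $B_j$ is finite for large $j$. By symmetry there are $j$ and $m$, depending only on $B$, with $mq^jP=mp^jP=0$. Thus $mP=0$.
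\end{proof}

Let $(F,\partial)$ be a differential field whose field of constants $C$ is algebraically closed and contains $k$. Let $\dlog:G^2(F)\to LG^2(F)$ be the logarithmic derivative. Suppose that $\partial z=\dlog P$ with $P\notin G^2(C)$, and let $B$ be the smallest connected algebraic subgroup such that $P\in B(F)+G^2(C)$. Then $z\in LB(F)+LG^2(C)$, and Ax's theorem \cite{Ax}, in the form given in \cite{Kir}, states that
\[\td(z,P/C)\ge\dim B+1.\]
Given $t\in F$, put $\xi=\beta z-t\alpha z$ and let $\rho$ be the rank of $\beta-t\alpha$ on $LB(F)$. Then $z$ lies in an affine space of dimension $\dim B-\rho$ defined over $C(t,\xi)$, and therefore
\begin{equation}\label{ax}
\td(P/C,t)\ge\rho+1-\td(t,\xi/C).
\end{equation}

\begin{prop}\label{key}
In this situation, suppose that $(t,P)$ is a generic point of $V$ over $k$. Then $\td(t,\xi/C)\ge1$, and if equality holds then $B\subseteq S$.
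\end{prop}
\begin{proof}
Assume $\td(t,\xi/C)\le1$, so that $\td(P/C,t)\ge\rho$. Put $G_1=\alpha B^*$. The map $\beta-t\alpha$ sends $LB^*$ into $LG_1$. It is onto, because $\alpha$ is onto and $t$ is transcendental over $k$. The induced map $LB/LB^*\to LG/LG_1$ is injective, since if $\beta v-t\alpha v\in LG_1$ then (\ref{wong}) applies to $LB^*+Fv$. Hence
\[\rho=\dim B-\dim B^*+\dim G_1.\]
If $G_1\ne0$ then $B^*\subseteq G_1^2$ and (\ref{min}) give
\begin{align*}
\td(P/C,t)&\le\td(P\bmod G_1^2/C)+\td(P/k,t,P\bmod G_1^2)\\
&\le\dim B-\dim B^*+\dim G_1-1=\rho-1,
\end{align*}
a contradiction. So $G_1=0$, $B^*=0$ and $\rho=\dim B$.

The coset $P+B$ is defined over $C$. By (\ref{ax}) we must have $\td(t,\xi/C)=1$, with $P$ generic in that coset over $C(t)$. Thus $P+B\subseteq V_t$. For each $b\in B(k)$ the translate $V-b$ contains the generic point $(t,P)$ of $V$, and so equals $V$.
\end{proof}

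We identify tangent spaces to $G^2$ with $LG^2$ by translation. The map $t:V\to\Aone$ is smooth at the generic point $(\lambda,P_0)$.

\begin{lemma}\label{immersion}
The map $\beta-\lambda\alpha$ is injective on the tangent space to $V_\lambda$ at $P_0$.
\end{lemma}
\begin{proof}
The tangent space is defined over $k(\lambda,P_0)$, and its points over this field are the vectors $\dlog P_0$, for derivations $\partial$ of $k(\lambda,P_0)$ over $k(\lambda)$. So if the lemma fails, there is such a $\partial\ne0$ with $\beta\,\dlog P_0=\lambda\alpha\,\dlog P_0$. In a differentially closed extension choose $x$ with $\partial x=\alpha\,\dlog P_0$, and put $z=(x,\lambda x)$. Then $\partial z=\dlog P_0$, while $t=\lambda$ and $\xi=0$ are constant. This contradicts proposition~\ref{key}.
\end{proof}

\begin{lemma}\label{isolated}
The point $(\lambda,x_0)$ is isolated in the analytic set
\[\{(\tau,x)\in\C\times LG(\C)\mid(\tau,\exp x,\exp\tau x)\in V\}.\]
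\end{lemma}
\begin{proof}
Otherwise the set contains a non-constant holomorphic arc $(t(s),x(s))$ with value $(\lambda,x_0)$ at $s=0$. Put $z=(x,tx)$ and $P=\exp z$, and let $F$ be the field of germs of meromorphic functions of $s$. Then $(t,P)$ is generic in $V$ over $k$, because its value at $0$ is, and $\xi=0$. Either $P$ is constant or proposition~\ref{key} applies. In both cases $z(s)-z(0)\in LS(\C)$. Also
\[(\beta-t(s)\alpha)(z(s)-z(0))=(t(s)-\lambda)x_0.\]
If $t$ were constant then so would be $z$, by lemma~\ref{stab}(i). Hence $x_0\in(\beta-\tau\alpha)LS(\C)$ for infinitely many $\tau$. So there is a rational function $b(\tau)$ with values in $LS$ such that $(\beta-\tau\alpha)b(\tau)=x_0$. At a pole $\tau_0\in\C$, the leading Laurent coefficient of $b$ would be killed by $\beta-\tau_0\alpha$. So by lemma~\ref{stab}(i), $b$ is a polynomial. Its leading coefficient is killed by $\alpha$, so $b=0$. Thus $x_0=0$, a contradiction.
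\end{proof}

\section{Rational exponents}\label{s:rat}

In sections~\ref{s:rat}--\ref{s:gal} we assume that $k=\Qbar$ and that $\lambda$ is as in theorem~\ref{main}(ii). Such a $\lambda$ is a Liouville number, so is transcendental. Let $K$ be a number field over which all our fixed algebraic data are defined, and let $h$ be the absolute logarithmic Weil height. Implied constants never depend on the approximation $p/q$.

Write $G$ as an extension of an abelian variety $A$ by $\Gm^r$. Let $\overline G$ be its usual compactification, a $(\mathbb P^1)^r$-bundle over $A$, with boundary divisor $M=\sum_{i=1}^r(M_i^0+M_i^\infty)$. Let $N$ be the pullback of a symmetric ample divisor on $A$. We use the following standard facts, for which see \cite{Voj} and \cite{Kuh}.
\begin{enumerate}
\item[(a)] $M$ and $N$ are nef and $M+N$ is ample. Multiplication by $m\ge1$ extends to $\overline G$, with $[m]^*M=mM$ and $[m]^*N\sim m^2N$.
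\item[(b)] There are Weil heights $\hh_M,\hh_N\ge0$ on $G(\Qbar)$ with $\hh_M(mu)=|m|\hh_M(u)$ and $\hh_N(mu)=m^2\hh_N(u)$. Both $\hh_M$ and $\hh_N^{1/2}$ are subadditive. On $\Gm^r$ we have $\hh_M=2\sum_ih(y_i)$, and $\hh_N$ is the N\'eron--Tate height of the image in $A$.
\item[(c)] The functions $\log|y_i|$ on $\Gm^r$ extend to continuous homomorphisms $\ell_i:G(\C)\to\R$. Locally on $\overline G(\C)$, $\ell_i$ is the logarithm of the modulus of a meromorphic function with divisor $M_i^0-M_i^\infty$.
\end{enumerate}
Put $\hh=\hh_M+\hh_N$ on $G$, and $\hh(P)=\hh(\alpha P)+\hh(\beta P)$ on $G^2$. Let $\kappa=1$ if $G$ is a torus, and otherwise choose $\kappa>2$ with $\kappa g<\omega(\lambda)$. Fix coordinates on an affine open subset of $G^2$, defined over $K$ and containing $P_0$. For $p/q$ near $\lambda$ write $\gamma=q\beta-p\alpha$.

\begin{lemma}\label{formula}
Fix $f\in K(G)$ regular at $0$. Let $P$ be a point of the affine chart with $\gamma P$ close enough to $0$. Then $f\circ\gamma$ is a quotient of polynomials over $K$ of degree and height $O(q^\kappa)$, with denominator nonzero at $P$.
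\end{lemma}
\begin{proof}
For a torus, $\gamma$ is given by Laurent monomials of degree $O(q)$. In general, embed $\overline G$ by a very ample divisor $c(M+N)$. Near any point of $G^2$, addition is given by one of finitely many tuples of bihomogeneous forms, of degree at most $c_0$, say, in each set of variables. By (a), $m^2c(M+N)-[m]^*c(M+N)$ is equivalent to an effective divisor supported on the boundary. So for large $m$, the map $[m]$ is given on all of $G$ by forms of degree $m^2$.

Expanding $p$ and $q$ in base $m$, we reach $\gamma P$ from $0$ in $\log_mq+O(1)$ steps of the form $Q\mapsto mQ+(b\beta-a\alpha)P$ with $|a|,|b|<m$. At each step we choose, from a finite list, formulas valid at the point in question. Measure heights of polynomials using the sum of the moduli of the coefficients at the infinite places, which is submultiplicative. If the forms giving $Q$ in terms of $P$ have degree and height at most $D$, then those at the next step have degree and height at most $c_0m^2D+O_m(1)$. The final bound is $O_m(q^{2+\log c_0/\log m})$, and we fix $m$ large.
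\end{proof}

Choose holomorphic coordinates $(t,v)\in\C\times\C^d$ on a small neighbourhood $U$ of $(\lambda,P_0)$ in $V(\C)$, with $v=0$ at that point. Let $z:U\to LG^2(\C)$ be the branch of the logarithm with $z(\lambda,0)=(x_0,\lambda x_0)$. We take $U$ to be relatively compact in a larger such neighbourhood.

\begin{prop}\label{approx}
There are reduced fractions $t_j=p_j/q_j\to\lambda$ and algebraic points $P_j\in V_{t_j}\cap H_{p_j,q_j}$ with $P_j\to P_0$.
\end{prop}
\begin{proof}
Fix $\theta$ with $\kappa g<\theta<\omega(\lambda)$. Take $p/q$ with $q$ large and $\epsilon:=|\lambda-p/q|<\exp(-q^\theta)$. The function $\xi=\beta z-t\alpha z$ on $U$ vanishes at $(\lambda,0)$, and by lemma~\ref{immersion} its derivative in $v$ has rank $d$ there. Let $f_1,\ldots,f_g\in K(G)$ be local parameters at $0$. Number them so that the Jacobian matrix $J$ of $(f_i(\exp\xi))_{i\le d}$ with respect to $v$ is invertible at $(\lambda,0)$. On the fibre $t=p/q$ we have $\gamma=\exp(q\xi)$. Put
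\[\phi(v)=q^{-1}\bigl(f_i(\exp(q\xi(p/q,v)))\bigr)_{i\le d}.\]
Then $\phi(0)=O(\epsilon)$, and $\phi'(v)=J+O(q\epsilon^{1/2})$ on the ball $|v|\le\epsilon^{1/2}$. So $v\mapsto v-J^{-1}\phi(v)$ is a contraction of this ball. Its fixed point gives $P\in V_{p/q}$, within $O(\epsilon^{1/2})$ of $P_0$, which is an isolated common zero of $f_1\circ\gamma,\ldots,f_d\circ\gamma$ on $V_{p/q}$. (If $d=0$, then $P$ is just the point of $U$ over $p/q$.) Moreover $\gamma P$ is within $O(q\epsilon^{1/2})$ of $0$, so
\begin{equation}\label{small}
|f_i(\gamma P)|\ll q\exp(-q^\theta/2)\qquad(1\le i\le g).
\end{equation}

We use the geometric and arithmetic B\'ezout inequalities \cite[corollary~2.11]{KPS}. In a fixed affine space, cutting a variety $X$ by $l$ polynomials of degree at most $D\ge1$ and height at most $h_0$ gives a variety of degree at most $D^l\deg X$ and of height $O_l\bigl(D^l(h(X)+(1+h_0/D)\deg X)\bigr)$. Here degree and height are sums of non-negative contributions from all the components. In our chart $V_{p/q}$ has equations of bounded degree and of height $O(\log q)$, so it has degree $O(1)$ and height $O(\log q)$. Cut it by the $d$ numerators given by lemma~\ref{formula}. All the $K$-conjugates of $P$ are isolated points of the intersection, so
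\[[K(P):K]\,(1+\hh(P))\ll q^{\kappa d}\log q.\]
By (b) we have $h(f_i(\gamma P))\ll1+\hh(\gamma P)\ll q^\kappa(1+\hh(P))$. Liouville's inequality now shows that $f_i(\gamma P)$ is either zero or of modulus at least $\exp(-O(q^{\kappa(d+1)}\log q))$. Since $\kappa(d+1)\le\kappa g<\theta$, it is zero by (\ref{small}). The $f_i$ are coordinates near $0$, so $\gamma P=0$.
\end{proof}

Fix such a sequence, and write $P_j=(q_ju_j,p_ju_j)$ with $u_j\in G(K(P_j))$. Note that $q_j\to\infty$. As the limit $(\lambda,P_0)$ is generic, a proper closed subset of $V$ defined over $\Qbar$ contains only finitely many of the points $(t_j,P_j)$.

\section{A height bound}\label{s:height}

\begin{prop}\label{height}
For large $j$ we have $\hh(P_j)\ll\log q_j$.
\end{prop}
\begin{proof}
Let $\mu=a/b$ be a rational number near $\lambda$, with $b\ge1$, to be fixed later. Put $\psi=b\beta-a\alpha$ and $e=d+1$. Let $Y$ be a resolution, over $\Qbar$, of the closure of $V$ in $\mathbb P^1\times\overline G^2$, on which $\psi$ extends to a morphism to $\overline G$. We may assume that $Y$ contains the smooth locus of $V$. With $T=t^*\mathcal O(1)$, consider the nef $\Q$-divisor classes
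\[D=T+\psi^*(M/b+N/b^2),\qquad D'=T+\alpha^*(M+N)+\beta^*(M+N).\]
The number $D'^e$ is positive and independent of $\mu$, as will be the constants $c_1,c_2,c_3,c$.

First we bound $D^{e-1}\cdot D'$ from above. We have $\ell_i\circ\psi=b\,\ell_i\circ\beta-a\,\ell_i\circ\alpha$. Comparing logarithmic singularities along each prime divisor of $Y$, by (c), gives $\psi^*M\le b\,\beta^*M+|a|\,\alpha^*M$. The parallelogram law on $A$ gives
\[\psi^*N+(b\beta+a\alpha)^*N\sim2b^2\beta^*N+2a^2\alpha^*N.\]
So for some $c_1$, the class $c_1D'-D$ is the sum of an effective class and a nef class. Replacing one factor at a time, we obtain $D^{e-1}\cdot D'\le c_1^{e-1}D'^e=:c_2$.

Next we bound $D^e$ from below. Give $\mathcal O(M)$ the metric in which its canonical section has norm $\exp(-\sum_i(b^2+\ell_i^2)^{1/2})$. By (c) and convexity, the local weights are continuous and are plurisubharmonic off the boundary, hence everywhere. Represent $N$ by the pullback $\nu$ of a translation invariant positive form on $A$, and $\mathcal O(1)$ by the Fubini--Study form $\eta_0$. On $LG(\C)$ consider the form
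\[\eta=\exp^*\nu+dd^c\sum_i\bigl(1+(\ell_i\circ\exp)^2\bigr)^{1/2},\]
where $dd^c\log|f|$ is normalised to be the divisor of $f$. Both terms are semipositive. The kernel of the first is $L\Gm^r$, on which the second is positive, so $\eta$ is positive definite. On $U$ we have $\psi=\exp(b\xi_\mu)$, where $\xi_\mu=\beta z-\mu\alpha z$. Thus the class of $D$ contains a closed positive current whose restriction to $U$ is $t^*\eta_0+\xi_\mu^*\eta$. The volume of a class is at least the integral of the top power of the absolutely continuous part of any such current \cite[theorem~1.2]{Bou}. As $D$ is nef, this says that
\[D^e\ge\int_U(t^*\eta_0+\xi_\mu^*\eta)^e.\]
The integral is a continuous function of the real variable $\mu$. It is positive at $\mu=\lambda$, because $(t,\xi_\lambda)$ is an immersion at $(\lambda,P_0)$ by lemma~\ref{immersion}. So $D^e\ge c_3>0$ for all rational $\mu$ close enough to $\lambda$.

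Choose a rational $c$ with $0<c<\min(1,c_3/(ec_2))$. Then $D^e>e\,D^{e-1}\cdot cD'$, which by Siu's criterion \cite[theorem~2.2.15]{Laz} implies that $D-cD'$ is big. Now fix $\mu$ as above with $|\mu-\lambda|<c/2$. A height for $D-cD'$ is bounded below outside a proper closed subset of $Y$, so for large $j$
\[c\,\hh(P_j)\le h(t_j)+\hh_M(\psi P_j)/b+\hh_N(\psi P_j)/b^2+O(1).\]
But $\psi P_j=(bp_j-aq_j)u_j$ and $\alpha P_j=q_ju_j$. So the two middle terms on the right add up to
\[|t_j-\mu|\,\hh_M(\alpha P_j)+|t_j-\mu|^2\,\hh_N(\alpha P_j),\]
which is at most $(c/2)\hh(P_j)$ for large $j$. Since $h(t_j)\ll\log q_j$, the result follows.
\end{proof}

\section{Galois orbits}\label{s:gal}

We need a version of proposition~\ref{key} which applies to the rational fibres of $V$.

\begin{lemma}\label{uniform}
There is a dense Zariski open $V^\circ\subseteq V$, defined over $\Qbar$, with the following property. Let $\tau\in\C$, and let $z(s)$ be a germ of a holomorphic arc in $LG^2(\C)$ with $(\tau,\exp z(s))\in V^\circ$. If $\beta z-\tau\alpha z$ takes its values in an algebraic curve, then $\exp z$ is constant modulo $S$.
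\end{lemma}
\begin{proof}
First consider only those arcs for which the curve is an affine line. Choose a decreasing sequence which is cofinal among the dense open subsets of $V$ over $\Qbar$. If no member has the property, take an offending pair $(\tau,z)$ for each. These define a point $(t,z,P)$ over a non-principal ultrapower $F$ of the differential field of meromorphic germs, whose constant field $C$ is an ultrapower of $\C$. By {\L}o\'s's theorem, $(t,P)$ is generic in $V$ over $\Qbar$, $t\in C$, $\partial z=\dlog P\notin LS(F)$, and $\xi$ lies on a line defined over $C$. This contradicts proposition~\ref{key}. So some $V^\circ$ works for lines. By lemma~\ref{immersion} we can shrink it so that $t$ is smooth on $V^\circ$ and $\beta-t\alpha$ is injective on the tangent spaces to the fibres.

Now take any non-constant arc as in the statement. Let $W\subseteq V_\tau$ be the Zariski closure of the arc $P=\exp z$, and let $B$ and $\rho$ be as in (\ref{ax}), with $t=\tau$. That inequality gives $\dim W\ge\rho$. At a smooth point of $W$ in $V^\circ_\tau$, the map $\beta-\tau\alpha$ embeds the tangent space to $W$ in the $\rho$-dimensional space $(\beta-\tau\alpha)LB$. Hence $(\beta-\tau\alpha)\circ\log$ identifies $W$, near that point, with an open subset of an affine subspace of $LG(\C)$. Every tangent vector to $W$ there is then tangent to an arc which maps into a line, so it lies in $LS$ by the first paragraph. Thus $W\to G^2/S$ is constant.
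\end{proof}

We use the following form of the Pila--Wilkie theorem, due to Habegger and Pila \cite[corollary~7.2]{HP}. Let $(Z_\tau)$ be a family of subsets of $\R^l\times\R^{l'}$ definable in an o-minimal structure, and let $\delta>0$. Then there is a constant $c$ with the following property, for all $\tau$ and all $R\ge1$. If the points $(a,Q)\in Z_\tau$ with $a\in\Q^l$ of multiplicative height at most $R$ have more than $cR^\delta$ distinct second coordinates, then $Z_\tau$ contains a continuous definable path on which $a$ is semialgebraic and $Q$ is not constant.

\begin{prop}\label{degree}
For every $\delta>0$ we have $[K(P_j):K]\ll_\delta q_j^\delta$.
\end{prop}
\begin{proof}
We may assume that $V^\circ$ and $S$ are defined over $K$. Let $w_1,\ldots,w_l$ be a basis of the discrete group $\Omega=\ker\exp$. Then $LG(\C)=\R\Omega\oplus\R^r$, where $\R^r\subseteq L\Gm^r$. The set
\[\mathcal F=\Bigl\{\sum a_iw_i+v\Bigm|0\le a_i<1,\ v\in\R^r\Bigr\}\]
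is a fundamental domain on which $\exp$ is definable in $\R_{\mathrm{an},\exp}$. This structure is o-minimal and has analytic cell decomposition \cite{DM}. Let $\pi:G^2\to G^2/S$ be the quotient map, embed $(G^2/S)(\C)$ semialgebraically in some $\R^{l'}$, and for $\tau\in\R$ put
\[Z_\tau=\Bigl\{(a,\pi(\exp z))\Bigm|a\in\R^l,\ z\in\mathcal F^2,\ (\tau,\exp z)\in V^\circ,\ \beta z-\tau\alpha z=\sum a_iw_i\Bigr\}.\]
For large $j$, every $K$-conjugate $P$ of $P_j$ lies in $V^\circ_{t_j}\cap H_{p_j,q_j}$. Its logarithm $z\in\mathcal F^2$ satisfies $q_j\beta z-p_j\alpha z\in\Omega$. So it gives a point $(a,\pi P)\in Z_{t_j}$ with $a\in q_j^{-1}\Z^l$ and $|a_i|\le1+|t_j|$, and $a$ has multiplicative height $O(q_j)$.

Suppose $Z_{t_j}$ contained a path as in the counting theorem. By definable choice it would lift to a real analytic arc $z(s)$, on some interval where $Q$ is still not constant. The values $\sum a_i(s)w_i$ lie on a complex algebraic curve, so the complexification of $z$ would contradict lemma~\ref{uniform}. Hence the conjugates of $P_j$ have $O_\delta(q_j^\delta)$ images under $\pi$. Two conjugates with the same image differ by an element of $S\cap H_{p_j,q_j}$, and this group has bounded order by lemma~\ref{stab}(ii).
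\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of theorem~\ref{main}]
(i) If (\ref{SP}) fails for some $\lambda\notin k$ then there is a minimal counterexample, and by lemma~\ref{isolated} it is an isolated point of an analytic set determined by a quotient of $G$ and a variety $V$ over $k$. There are countably many such sets, and each has countably many isolated points.

(ii) Suppose there is a counterexample. Take a minimal one, and let $t_j$, $P_j$ and $u_j$ be as in section~\ref{s:rat}. Put $\Delta_j=1+[K(P_j):K]$. Since $\alpha P_j=q_ju_j$, propositions~\ref{height} and~\ref{degree} give
\[\hh(u_j)\ll q_j^{-1}\log q_j,\qquad\Delta_j=q_j^{o(1)}.\]
By theorems of Masser \cite{Mas} and Dobrowolski \cite{Dob}, there is $c>0$ such that any point of $A$ or of $\Gm^r$ of degree at most $\Delta\ge2$ over $K$ is either torsion of order at most $\Delta^c$ or has canonical height at least $\Delta^{-c}$. So for large $j$, the image of $u_j$ in $A$ is torsion, of order $m_j=q_j^{o(1)}$. Then $m_ju_j$ is a point of $\Gm^r$ of height at most $q_j^{-1+o(1)}$, so it too is torsion. Thus $P_j$ is torsion for all large $j$.

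Let $V'$ be the closure of the projection of $V$ to $G^2$. It is irreducible, and the torsion points $P_j$ are Zariski dense in it. By the Manin--Mumford theorem for semiabelian varieties \cite{Hin}, $V'$ is a translate of a connected algebraic subgroup by a torsion point. If $\dim V'=\dim V$ then $t$ satisfies a monic polynomial equation over $\Qbar(V')$. Specialising it gives $h(t_j)\ll1+\hh(P_j)=1$ for large $j$, which is impossible as $q_j\to\infty$. So $V=\Aone\times V'$, and $V'$ is a torsion coset of $S$.

The group generated by $V'$ is therefore algebraic with identity component $S$. By lemma~\ref{stab}(ii), one integer $m\ge1$ kills all the $P_j$, and hence their limit $P_0$. So $mx_0$ and $\lambda mx_0$ both lie in the discrete group $\Omega$. This is absurd, since $x_0\ne0$ and $\lambda$ is real and irrational.
\end{proof}

As noted in the introduction, this also proves theorem~\ref{real}.

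\begin{proof}[Proof of theorem~\ref{field}]
Let $X_0$ be the $\Q$-span of $\ztup$ and $2\pi i$, and let $\rho$ be the dimension of its $\Q(\lambda)$-span. Define $X_{j+1}=X_j+\lambda X_j$. Multiplication by $\lambda$ maps $X_j/X_{j-1}$ onto $X_{j+1}/X_j$, so the dimensions of these quotients are eventually constant. Choosing a $\Q(\lambda)$-basis from $X_0$ and clearing denominators shows that $\dim_\Q X_j=\rho j+O(1)$. Hence $\dim_\Q X_{j+1}=\dim_\Q X_j+\rho$ for large $j$.

Apply theorem~\ref{main}(ii) to a torus, with $x$ a $\Q$-basis of $X_j$. It gives
\[\dim_\Q X_j\le\td(\exp(X_{j+1})/\lambda)\le\td(\exp(\ztup)/\lambda)+\dim_\Q X_{j+1}-\dim_\Q X_0.\]
For large $j$ this becomes
\[\td(\exp(\ztup)/\lambda)\ge\dim_\Q X_0-\rho=\ld_\Q(\ztup/2\pi i)-\ld_{\Q(\lambda)}(\ztup/2\pi i).\qedhere\]
\end{proof}

\end{document}
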